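\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Recovering the Yang--Mills field from its chords]{Recovering the Yang--Mills field on a surface from its geodesic chords}
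\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Yang--Mills random field on a simple surface is a measurable function of its parallel transports along the geodesics joining boundary points, for every compact connected structure group. This follows from a deterministic theorem: boundary data determine, up to a continuous gauge, any uniform limit of parallel transports of smooth connections and Higgs fields. No bound on the coefficients is assumed. The missing estimates are replaced by an index, which we compute by factorizing the transport into a holomorphic loop and a first integral. The same method shows that being a connection plus a Higgs field is a $C^0$-rigid property.
\end{abstract}

\maketitle

\section{Introduction}

A smooth connection on a disc is determined, up to gauge, by its parallel transport along chords. The connections of two-dimensional quantum gauge theory are far from smooth. Their curvature is a white noise, and parallel transport along a curve is found by solving a stochastic differential equation
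\[dh+(\circ\, dB)\,h=0,\qquad h_0=\id .\]
One may ask whether the chords still see the whole field, or whether some of the randomness stays hidden in the interior. We show that nothing is hidden, for the geodesic chords of any simple surface.

\subsection{Statement of results}
Throughout the paper $(M,g)$ is a \emph{simple surface}: a compact oriented Riemannian surface with strictly convex boundary, with no trapped geodesics and no conjugate points. Then $M$ is a disc and any two of its points are joined by a unique geodesic. A \emph{chord} is a geodesic with both ends on $\partial M$.

Let $G\subset U(n)$ be a compact connected Lie group, with an invariant inner product on its Lie algebra $\g$. Let $\xi$ be a $\g$-valued white noise on $M$ with respect to the area measure. Fix $o\in\partial M$ and let $(r,\beta)$, $0<\beta<\pi$, be geodesic polar coordinates at $o$. We write $\Delta(x,y)$ for the solid geodesic triangle with vertices $o,x,y$.

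Let $\gamma:[0,1]\to M$ be the geodesic from $x$ to $y$. If $\gamma$ is part of a geodesic through $o$, we put $H(y,x):=\id$. Otherwise $\beta$ is strictly monotone along $\gamma$, and
\[B_t:=\pm\,\xi\big(1_{\Delta(x,\gamma(t))}\big),\]
with the sign of $d\beta(\dot\gamma)$, is a Brownian motion in $\g$ up to a deterministic change of time. We solve the Stratonovich equation displayed above and put $H(y,x):=h_1\in G$. The process $H$ is the parallel transport of the \emph{Yang--Mills field} with free boundary condition, written in the radial gauge at $o$ (cf.\ \cite{Dr89,GKS89,Se97}). Equivalently, $H(y,x)$ is the holonomy around $\Delta(x,y)$.

\begin{Theorem}\label{thm:YM}
Let $(M,g)$ be a simple surface and let $G$ be a compact connected Lie group. Up to null sets, the random variables
\[H(y,x),\qquad x,y\in\partial M,\]
generate the same $\sigma$-algebra as the white noise $\xi$. In particular they determine $H(y,x)$ almost surely for all $x,y\in M$.
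\end{Theorem}

Theorem \ref{thm:YM} rests on a uniqueness result in which probability plays no role. Let $SM$ be the unit tangent bundle and let $\A:SM\to\C^{n\times n}$ be continuous. Along the unit speed geodesic $\gamma$ from $x$ to $y$ we solve
\[\dot h+\A(\gamma,\dot\gamma)h=0,\qquad h(0)=\id,\]
and we set $P_{\A}(y,x):=h(d(x,y))$. We call the continuous map $P_\A:M\times M\to GL(n,\C)$ the \emph{transport} of $\A$. Its restriction to $\partial M\times\partial M$ is the \emph{non-Abelian X-ray transform} of $\A$. We say that $\A$ is a \emph{pair} if $\A(x,v)=A_x(v)+\Phi(x)$, where the connection $A$ is a matrix 1-form and the Higgs field $\Phi$ is a matrix function.

\begin{Definition}
A \emph{rough transport} is a map $P:M\times M\to GL(n,\C)$ which is a uniform limit of transports of smooth pairs. The set of rough transports is denoted by $\cT$.
\end{Definition}

The approximating pairs need not converge, or stay bounded, in any sense.

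\begin{Theorem}\label{thm:rough}
Let $(M,g)$ be a simple surface and let $P,Q\in\cT$. If $P=Q$ on $\partial M\times\partial M$, then there is a continuous $u:M\to GL(n,\C)$ with $u|_{\partial M}=\id$ such that
\[Q(y,x)=u(y)^{-1}P(y,x)\,u(x)\qquad\text{for all }x,y\in M.\]
If $P$ and $Q$ take values in a subgroup of $GL(n,\C)$, then so does $u$.
\end{Theorem}

Limits of transports can pick up commutators. For instance, if $a,b$ are constant matrices, the connections $\sqrt k\,(a\cos kx_1+b\sin kx_1)\,dx_1$ tend weakly to zero, while their transports tend uniformly to that of $\frac12[a,b]\,dx_1$. One might therefore expect that suitable oscillations can imitate a general function $\A(x,v)$. Our third result says that they cannot.

\begin{Theorem}\label{thm:rigid}
Let $(M,g)$ be a simple surface and let $\A:SM\to\C^{n\times n}$ be continuous. If $P_\A\in\cT$, then $\A$ is a pair.
\end{Theorem}

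Here is the idea of the proofs. For a smooth pair, the fundamental solution $U$ of the transport equation on $SM$ factorizes as $U=Rw^{-1}$. Here $w$ is constant along geodesics, and each loop $R(x,\cdot)$ extends to a holomorphic map from the unit disc to $GL(n,\C)$. We have no control of $R$ along an approximating sequence, so we do not attempt to take its limit. Instead we attach to $U$ an operator $T_U$ at the boundary. It is continuous in $U$ for the uniform norm, and for smooth pairs its kernel corresponds to the fibrewise holomorphic solutions. This kernel could jump in the limit. The factorization shows that the number of small non-zero singular values of $T_U$ is an index, locally constant in the uniform topology, so the jump is finite dimensional. We then remove the finite dimensional ambiguity by dividing by scalar holomorphic first integrals.

\subsection{Motivation}
The two-dimensional Yang--Mills measure is usually described through the holonomies along all sufficiently regular loops \cite{Se97,Le03}. Theorem \ref{thm:YM} shows that a two-parameter family of loops, the triangles inscribed in $\partial M$ with one vertex at $o$, already carries all the information.

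The measure has also been realized on spaces of distributional connections, see \cite{Ch19,CCHS22} and the recent papers \cite{CDGRT26,CKM26,DN26}. The spaces $\Omega^1_\alpha$ of \cite{CCHS22} are completions of the smooth 1-forms, and for $\alpha>1/2$ their norms control parallel transport along line segments \cite[Section 3.5]{CCHS22}. Hence Theorem \ref{thm:rough} applies to every such connection on a Euclidean disc. It is shown in \cite{CCHS22} that the gauge orbit is determined when the holonomies of all loops are known.

\subsection{Comparison with existing literature}
For smooth pairs Theorem \ref{thm:rough} is known. In the plane, Novikov \cite{No02} treated small pairs and Eskin \cite{Es04} treated compactly supported pairs of any size. On simple surfaces the unitary case is due to Paternain, Salo and Uhlmann \cite{PSU12}. The general case is due to Paternain and Salo \cite{PS24}, who reduced it to the unitary one with the Iwasawa factorization of loop groups. Building on this, Bohr and Paternain \cite{BP23} constructed the holomorphic factor $R$ that we use. For asymptotically hyperbolic surfaces see \cite{EG26}.

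These results do not pass to the limit. For example, the constants in the stability estimate of Monard, Nickl and Paternain \cite{MNP21} depend on $C^1$ norms of the fields. The low regularity theory that we know of, such as \cite{KMS26}, concerns the linear X-ray transform. To our knowledge, for non-Abelian groups none of the three theorems above was known even on the Euclidean disc.

Several of our tools are classical. Lemma \ref{lem:commute} is of the type used for Toeplitz operators on the quarter plane \cite{DH71}, and the functions in Lemma \ref{lem:faber} are modelled on Faber polynomials. Our index is a form of spectral flow, close in spirit to the virtual dimension in \cite[Chapter 7]{PrS86}. The last step in the proof of Theorem \ref{thm:rough}, where the gauge is shown to be both holomorphic and antiholomorphic, follows \cite{PSU12,PS24}.

\section{Preliminaries}

We refer to \cite{PSU23} for the standard facts on simple surfaces used below. In particular, $M$ lies in the interior of a slightly larger simple surface, and $(x,y)\mapsto\exp_x^{-1}y$ is smooth.

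Let $\varphi_t$ be the geodesic flow, $X$ its generator and $\tau:SM\to[0,\infty)$ the exit time, which is continuous. Let $J$ be rotation by $\pi/2$. We fix a smooth unit vector field on $M$ and let $\theta$ be the angle from this field to $v$, so that $SM=M\times S^1$. We view 1-forms as functions on $SM$; the function $X\theta$ is a 1-form.

An $L^2$ function $u$ on $SM$ has a Fourier expansion $u=\sum u_k$ in $\theta$, and $(Xu)_k$ involves only $u_{k-1}$ and $u_{k+1}$. We call $u$ \emph{holomorphic} if $u_k=0$ for $k<0$, and \emph{even} or \emph{odd} according to its parity in $v$. The \emph{Szeg\H{o} projection} is $\Pi u=\sum_{k\ge0}u_k$. The same terms are used on the boundary torus
\[N:=\partial SM .\]
We write $\cO$ for the algebra of smooth holomorphic functions $f:SM\to\C$ with $Xf=0$.

We shall use three known results on the transport equation.

\begin{Theorem}\label{thm:known}
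Let $(M,g)$ be a simple surface.
\begin{enumerate}
\item[(a)] {\rm\cite[Theorem 4.1]{PSU12}} If $h\in C^\infty(SM,\C)$ and $h_k=0$ for $k\le-2$, then $Xw=h$ has a smooth holomorphic solution $w$.
\item[(b)] {\rm\cite[Proposition 5.2]{SU11}, \cite[Theorem 5.5]{PS24}} If $u\in C^\infty(SM,\C)$ vanishes on $N$ and $(Xu)_k=0$ for $k\le-2$, then $u$ is holomorphic.
\item[(c)] {\rm\cite[Theorem 1.3]{BP23}} For every smooth pair $\A$ there is a smooth $R:SM\to GL(n,\C)$ such that $XR+\A R=0$ and both $R$ and $R^{-1}$ are holomorphic.
\end{enumerate}
\end{Theorem}

Since $X$ reverses parity, in (a) we may take $w$ even when $h$ is odd, and odd when $h$ is even.

Let $\partial_+SM\subset N$ be the set of vectors that point inwards or are tangent to $\partial M$. The \emph{scattering relation} $\alpha:N\to N$ exchanges the initial and final velocity vectors of each chord. It is a smooth involution and commutes with $v\mapsto-v$. We put
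\[Sq:=q\circ\alpha,\qquad \cI:=\{q\in L^2(N,\C^n):\ Sq=q\}.\]
A function $q$ on $\partial_+SM$ extends to the first integral $q^\sharp(x,v):=q(\varphi_{-\tau(x,-v)}(x,v))$. By Santal\'o's formula, $q\mapsto q^\sharp$ is bounded from $\cI$ to $L^2(SM,\C^n)$.

If $q\in\cI$ is smooth, then $q^\sharp$ is smooth \cite[Lemma 1.1]{PU05}. If $q$ is also holomorphic, then Theorem \ref{thm:known}(b) applies to $(1-\Pi)q^\sharp$ and shows that it vanishes. Thus for $n=1$:
\begin{equation}\label{eq:smoothK}
\text{the smooth holomorphic elements of $\cI$ are the boundary values of $\cO$.}
\end{equation}

\section{Holomorphic first integrals}

In this section we construct elements of $\cO$ adapted to a point $z\in M$. Let
\[Y_z(x):=-\exp_x^{-1}z,\qquad \ell_z(x,v):=g(v,JY_z(x)).\]
Thus $Y_z$ is the gradient of $\frac12d(z,\cdot)^2$, and the 1-form $\ell_z$ vanishes precisely along the geodesics through $z$.

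We first note that \emph{a smooth 1-form $\omega$ with $\omega(Y_z)=0$ is a smooth multiple of $\ell_z$}. We only apply this to forms defined on a larger simple surface, so $z$ may be treated as an interior point. The claim is clear away from $z$. In normal coordinates at $z$ we have $Y_z=x^i\partial_i$ and $\ell_z=\sqrt{\det g}\,(x^1dx^2-x^2dx^1)$. The equation $x^1\omega_1+x^2\omega_2=0$ forces $\omega_2$ to vanish where $x^1=0$. Hence $\omega_2=cx^1$ and $\omega_1=-cx^2$ with $c$ smooth. The multiple depends smoothly on $z$ if $\omega$ does.

\begin{Lemma}\label{lem:fz}
For each $z\in M$ there is a smooth even holomorphic function $w_z$ such that
\[f_z:=e^{i\theta}\,\ell_z\,e^{w_z}\]
belongs to $\cO$. For $z\in\partial M$ one can choose $w_z$ to depend smoothly on $z$.
\end{Lemma}

\begin{proof}
The symmetric tensor $\mathrm{Hess}\,\frac12d(z,\cdot)^2-g$ annihilates $Y_z$, because $\nabla_{Y_z}Y_z=Y_z$. Applying the observation above to each of its two arguments, we see that it equals $b\,\ell_z\otimes\ell_z$ with $b$ smooth. In other words $\nabla_vY_z=v+b\,\ell_z(v)JY_z$, and therefore
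\[X\ell_z=g(v,J\nabla_vY_z)=a_z\ell_z,\qquad a_z:=-b\,g(Y_z,\cdot).\]
By Theorem \ref{thm:known}(a) there is an even holomorphic $w_z$ with $Xw_z=-a_z-iX\theta$. Then $Xf_z=0$, and $f_z$ is holomorphic since $\ell_z$ only has the modes $\pm1$.

The 1-form $a_z$ depends smoothly on $z$. Moreover, $X$ is a surjection of Fr\'echet spaces from the smooth even holomorphic functions to the smooth odd functions with no modes below $-1$. Smooth families parametrized by a circle lift through any surjection of Fr\'echet spaces, since $C^\infty(S^1)$ is nuclear \cite[Proposition 43.9 and Theorem 44.1]{Tr67}. This gives the last claim.
\end{proof}

The function $f_z$ is even and vanishes on the fibre over $z$. If $x\ne z$ and $\theta_z(x)$ is the angle of $Y_z(x)$, then $\ell_z=|Y_z|\sin(\theta-\theta_z)$, so that
\begin{equation}\label{eq:fz}
f_z=c_z(x)\big(1-e^{2i(\theta-\theta_z(x))}\big)e^{w_z},\qquad c_z:=\tfrac i2|Y_z|e^{i\theta_z}.
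\end{equation}

\begin{Lemma}\label{lem:dense}
Finite sums of functions $\chi(x)f(x,v)$, with $\chi\in C(\partial M)$ and $f\in\cO$ even, are uniformly dense among the continuous even holomorphic functions on $N$.
\end{Lemma}

\begin{proof}
Fix $z\in\partial M$. Take the unit vector field that agrees with the fixed one at $z$ and is parallel along the geodesics from $z$, and let $\theta'$ be the corresponding angle. The 1-form $X\theta'$ annihilates $Y_z$, so $X\theta'=c\,\ell_z$ with $c$ smooth. Hence
\[Xe^{i\theta'}=f_zh,\qquad h:=ic\,e^{i(\theta'-\theta)}e^{-w_z}.\]
As $e^{i(\theta'-\theta)}$ is a function on $M$, the function $h$ is even and holomorphic. Choose an odd holomorphic $w$ with $Xw=h$. Then $e^{i\theta'}-f_zw$ is an odd element of $\cO$ that equals $e^{i\theta}$ on the fibre over $z$. Thus every polynomial in $e^{2i\theta}$ on this fibre is the restriction of an even element of $\cO$. The lemma follows from Fej\'er's theorem and a partition of unity on $\partial M$.
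\end{proof}

The next lemma will remove finite dimensional ambiguities on two occasions.

\begin{Lemma}\label{lem:saturate}
Let $\mathcal M$ be a linear subspace of $L^2(SM,\C^n)$ that is stable under multiplication by $\cO$. If the holomorphic elements of $\mathcal M$ have finite codimension in $\mathcal M$, then every element of $\mathcal M$ is holomorphic.
\end{Lemma}

\begin{proof}
Let $u\in\mathcal M$ and $z\in M$. The functions $u,f_zu,f_z^2u,\dots$ are linearly dependent modulo holomorphic functions. So there are $m\ge0$ and a polynomial $F$ with $F(0)=1$ such that $F(f_z)f_z^mu$ is holomorphic. Over a neighbourhood of $z$ we have $|F(f_z)-1|<1/2$, and the geometric series shows that $1/F(f_z)$ is holomorphic there. Hence $f_z^mu$ is holomorphic on almost every fibre near $z$.

If $h\in L^2(S^1)$ and $(1-e^{2i(\theta-\theta_0)})h$ is holomorphic, then $|h_k|=|h_{k-2}|$ for all $k<0$, and so $h$ is holomorphic. Using this $m$ times together with \eqref{eq:fz}, we find that $u$ is holomorphic near $z$. Since $z$ was arbitrary, we are done.
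\end{proof}

\section{The Szeg\H{o} projection at the boundary}

From now on $\equiv$ denotes equality of operators modulo compact ones.

\subsection{Endpoint coordinates}
We identify $\partial M$, with its boundary orientation, with the unit circle $\T\subset\C$. Let $\mathbf e:N\to\T^2$ send $(x,v)$ to $(x,y)$, where $y$ is the base point of $\alpha(x,v)$.

\begin{Lemma}\label{lem:cover}
The map $\mathbf e$ is a smooth double covering with deck transformation $v\mapsto-v$. The formula $h_x(y):=e^{2i\theta}$, where $\mathbf e(x,\theta)=(x,y)$, defines a smooth family of orientation preserving diffeomorphisms $h_x$ of $\T$.
\end{Lemma}

\begin{proof}
For $x,y\in\partial M$ let $\Lambda(x,y)\subset T_xM$ be the line spanned by $\exp_x^{-1}y$, or $T_x\partial M$ if $y=x$. This defines the inverse of the bijection $N/\{\pm1\}\to\T^2$ induced by $\mathbf e$. If $s$ is the signed arc length from $x$ to a nearby $y$, then
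\begin{equation}\label{eq:exp}
\exp_x^{-1}y=s\big(\mathbf t+\tfrac12\kappa s\,J\mathbf t+O(s^2)\big),
\end{equation}
where $\mathbf t$ is the unit tangent, $\kappa>0$ is the geodesic curvature of $\partial M$, and the bracket is smooth. So $\Lambda$ is smooth, and its angle has positive $y$-derivative on the diagonal. Off the diagonal this derivative is non-zero, because $\exp_x$ is a diffeomorphism and chords meet $\partial M$ transversally.
\end{proof}

We give $N$ the pull-back of the Haar measure of $\T^2$. The rotations in $x$ and in $y$ lift to commuting vector fields $\partial_1,\partial_2$ on $N$, which are exchanged by $\alpha$. The orbits of $\partial_2$ are the fibres of $N\to\partial M$. For $j=1,2$ let $\Theta^j_k$, $k\in\frac12\Z$, be the eigenprojections of $-i\partial_j$, and put $\Pi_j:=\sum_{k\ge0}\Theta^j_k$. Let $\cK_j$ be the norm closed linear span of the operators $a\Theta^j_k$, where $a$ is a continuous matrix function on $N$.

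\begin{Lemma}\label{lem:commute}
\begin{enumerate}
\item[(a)] If $K_j\in\cK_j$, then $K_1K_2$, $K_2K_1$, $[\Pi_1,K_2]$ and $[\Pi_2,K_1]$ are compact.
\item[(b)] If $U:N\to GL(n,\C)$ is continuous, then $U^{-1}\Pi U\in\Pi_2+\cK_2$ and $SU^{-1}\Pi US\in\Pi_1+\cK_1$. In particular these two operators commute modulo compact operators.
\end{enumerate}
\end{Lemma}

\begin{proof}
Any continuous function on the torus $N$ is a uniform limit of linear combinations of characters. A character $e$ shifts the index in $\Theta^j_k$, and $[\Pi_j,e]$ is $e$ times a finite sum of terms $\pm\Theta^j_k$. Since $\Theta^1_k\Theta^2_l$ has finite rank, (a) follows. We also see that $\cK_j$ is stable under left and right multiplication by continuous matrix functions $a$, and that $[\Pi_j,a]\in\cK_j$.

On each fibre, $\Pi$ and $\Pi_2$ are the Szeg\H{o} projections for two smooth parametrizations by $\T$ with the same orientation. If $h$ is the change of parametrization, their difference has the kernel
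\[\frac1{2\pi i}\Big(\frac{h'(t)}{h(t)-h(s)}-\frac1{t-s}\Big)\,dt,\]
which is smooth and depends smoothly on the fibre. Expanding it in a Fourier series in $t/s$ gives $\Pi-\Pi_2\in\cK_2$. Hence $U^{-1}\Pi U\in\Pi_2+\cK_2$. Conjugation by $S$ exchanges the indices $1$ and $2$, and $\Pi_1$ commutes with $\Pi_2$, so (b) follows.
\end{proof}

\subsection{A closed range theorem}
By Lemma \ref{lem:cover}, even functions on $N$ are the same as functions of $(x,y)\in\T^2$. Those in $\cI$ are the symmetric ones. For the Euclidean disc the functions $x^k+y^k$, $k\ge0$, are holomorphic. In general this is true up to a very small error.

\begin{Lemma}\label{lem:faber}
For every integer $k\ge0$ there is an even $p_k\in\cO$ with boundary values
\[p_k(x,y)=x^k+y^k+r_k(x,y),\]
where $\|r_k\|_\infty$ decays faster than any power of $k$.
\end{Lemma}

\begin{proof}
Take $p_0=2$, and assume $k\ge1$. For $\zeta\in\partial M=\T$, formula \eqref{eq:fz} reads
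\[f_\zeta(x,y)=c_\zeta(x)\big(1-h_x(y)/h_x(\zeta)\big)e^{w_\zeta(x,y)}.\]
By \eqref{eq:exp}, the quotient $\tilde c(\zeta,x):=c_\zeta(x)/(1-x/\zeta)$ is smooth and nowhere zero. With $\Log$ the principal logarithm, put
\[\lambda(\zeta,x,y):=\Log\big(1-h_x(y)/h_x(\zeta)\big)-\Log(1-y/\zeta).\]
The function $e^\lambda$ is smooth and nowhere zero on $\T^3$, as $h_x$ is a diffeomorphism. As $h_x$ preserves orientation, $\operatorname{Im}\lambda\to0$ when $y\to\zeta$ from either side. Hence $\lambda$ is smooth on $\T^3$, and
\[f_\zeta(x,y)=(1-x/\zeta)(1-y/\zeta)\,b(\zeta,x,y),\qquad b:=\tilde c\,e^{\lambda+w_\zeta}.\]
The function $b$ is smooth and nowhere zero. It is symmetric in $(x,y)$ because $f_\zeta$ is. Let $D=\zeta\partial_\zeta$, let $d\zeta$ denote the normalized Haar measure, and define
\[r_k(x,y):=\int_\T\zeta^k\,\frac{Db}{b}\,d\zeta .\]
These are Fourier coefficients of a smooth function, so they decay as claimed.

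The function $p_k:=x^k+y^k+r_k$ is smooth and symmetric. Integrating by parts and using $k\int\zeta^k\Log(1-y/\zeta)\,d\zeta=-y^k$, we obtain
\[p_k=x^k+\int_\T\zeta^k\,\frac{D\tilde c}{\tilde c}\,d\zeta-k\int_\T\zeta^k\Big(\Log\big(1-e^{2i\theta}/h_x(\zeta)\big)+w_\zeta\Big)d\zeta .\]
The first two terms depend only on $x$, and the last is an integral of holomorphic functions. So $p_k$ is holomorphic on $N$, and it extends to an element of $\cO$ by \eqref{eq:smoothK}.
\end{proof}

\begin{Proposition}\label{prop:closed}
The operator $T:=(1-\Pi)|_{\cI}:\cI\to L^2(N,\C^n)$ has closed range. If $Tq=0$, then $q^\sharp$ is holomorphic on $SM$.
\end{Proposition}

\begin{proof}
We may assume $n=1$. Let $\overline\cO\subset\ker T$ be the closure in $\cI$ of the boundary values of $\cO$, and let $\varrho:\cI\to\cI/\overline\cO$ be the quotient map. We claim that
\begin{equation}\label{eq:claim}
\text{if $q_i\to0$ weakly in $\cI$ and $\|Tq_i\|\to0$, then $\|\varrho q_i\|\to0$.}
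\end{equation}
By Weyl's criterion, \eqref{eq:claim} implies that the restriction of $T$ to $\overline\cO^{\perp}$ has closed range and finite dimensional kernel. So $T$ has closed range and $\overline\cO$ has finite codimension in $\ker T$. The second assertion then follows from Lemma \ref{lem:saturate} with $\mathcal M=\{q^\sharp:\,Tq=0\}$.

It is enough to prove \eqref{eq:claim} for even functions. Indeed, $T$ preserves parity. Choose an even holomorphic $w$ with $Xw=-iX\theta$. Then $f=e^{i\theta+w}\in\cO$ is odd and nowhere zero, and $f\overline\cO\subset\overline\cO$. For even $q$ we have $Tq=(1-\Pi)\big(f^{-1}T(fq)\big)$. Thus the odd case reduces to the even one upon dividing by $f$.

Put $\Pi':=S\Pi S$ and consider, on $L^2(\T^2)$, the operator
\[Z:=\varrho\,(1+S)\,\Pi\Pi'.\]
If the $q_i$ are symmetric and $Tq_i\to0$, then $Zq_i-2\varrho q_i\to0$. So it suffices to show that $Z$ is compact. Note that $Z$ vanishes on the even elements of $\overline\cO$, and that by Lemma \ref{lem:commute}
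\begin{equation}\label{eq:ZS}
Z\equiv ZS=\varrho\,(1+S)\,\Pi'\Pi .
\end{equation}
We split $L^2(\T^2)$ according to the monomials $x^jy^k$. Let $m$ be a large integer.

\smallskip
\emph{(i) The quadrant $j,k\ge m$.} By \eqref{eq:ZS} we may restrict to symmetric $s=\sum s_{jk}x^jy^k$. For a finite sum, $\tilde s:=\frac12\sum s_{jk}(p_jp_k-p_{j+k})$ lies in $\overline\cO$, and
\[\tilde s-s=\sum_{j,k\ge m}s_{jk}\Big(r_j\,(x^k+y^k)+\tfrac12r_jr_k-\tfrac12r_{j+k}\Big).\]
By the Cauchy--Schwarz inequality and the decay of $r_k$, we have $\|\tilde s-s\|\le\epsilon_m\|s\|$ with $\epsilon_m\to0$. Hence $\|Zs\|=\|Z(s-\tilde s)\|\le\epsilon_m\|Z\|\|s\|$.

\smallskip
\emph{(ii) The half plane $k\le-m$.} Here $\Pi$ agrees with $\Pi-\Pi_2\in\cK_2$. The norm of any element of $\cK_2$ on this subspace tends to zero as $m\to\infty$. By \eqref{eq:ZS}, so does the essential norm of $Z$.

\smallskip
\emph{(iii) A single row.} Fix $k$ and consider $s=a(x)y^k$ with $a\in L^2(\T)$. Then $\Pi s=\psi a$, where $\psi:=\Pi(y^k)$ is smooth, even and holomorphic. Since $\psi\Theta^2_0\in\cK_2$, Lemma \ref{lem:commute} and \eqref{eq:ZS} show that $a\mapsto Zs$ differs by a compact operator from
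\[\Gamma_\psi a:=\varrho\,(1+S)(\psi\,\Pi_1a).\]
If $f\in\cO$ is even and $a=\sum a_jx^j$, then
\[\Gamma_fa=\varrho\Big(f\sum_{j\ge0}a_j(x^j+y^j)\Big)=-\varrho\Big(f\sum_{j\ge0}a_jr_j\Big),\]
so $\Gamma_f$ is compact. For $\chi\in C(\T)$ the commutator $[\Pi_1,\chi]$ is compact on $L^2(\T)$, so $\Gamma_{\chi f}\equiv\Gamma_f\,\chi$ is compact too. As $\|\Gamma_\psi\|\le C\|\psi\|_\infty$, Lemma \ref{lem:dense} shows that $\Gamma_\psi$ is compact. Thus $Z$ is compact on each row.

\smallskip
Cases (ii) and (iii) cover the region $k<m$. The remaining region $j<m\le k$ is mapped into it by $S$. Letting $m\to\infty$, we conclude that the essential norm of $Z$ is zero.
\end{proof}

\section{Proof of Theorems \ref{thm:rough} and \ref{thm:rigid}}

Consider the set
\[\cU:=\{U\in C(SM,GL(n,\C)):\ U|_{\partial_+SM}=\id\}\]
with the uniform topology. It is open in an affine Banach space. It is also contractible: as $s$ goes from $0$ to $1$, the map $(x,v)\mapsto U(\varphi_{-s\tau(x,-v)}(x,v))$ goes from $U$ to $\id$.

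Each $P\in\cT$ gives an element of $\cU$, namely
\[U_P(x,v):=P(x,x_-),\]
where $x_-\in\partial M$ is the base point of $\varphi_{-\tau(x,-v)}(x,v)$. If $P=P_\A$, then $XU_P+\A U_P=0$ along geodesics. For any $U\in\cU$ we define
\[T_U:\cI\to L^2(N,\C^n),\qquad T_Uq:=(1-\Pi)(Uq),\qquad L_U:=T_U^*T_U .\]
These operators are norm continuous in $U$, and $T_{\id}=T$.

\begin{Lemma}\label{lem:gap}
There is a continuous function $c:\cU\to(0,\infty)$ such that $L_U$ has no essential spectrum in $(0,c(U))$.
\end{Lemma}

\begin{proof}
The idempotents $p:=U^{-1}(1-\Pi)U$ and $p':=SpS$ commute modulo compact operators by Lemma \ref{lem:commute}. Therefore
\[p\,(1+S)\big(1+(1-p)S\big)\,p=2p+pp'S-pp'p\equiv2p+pp'(S-1).\]
The last term vanishes on $\cI$, and $T_U=Up|_{\cI}$. So the operator
\[V_U:=\tfrac12(1+S)\big(1+(1-p)S\big)U^{-1}:L^2(N,\C^n)\to\cI\]
satisfies $T_UV_UT_U\equiv T_U$.

Let $\lambda>0$ be in the essential spectrum of $L_U$. Choose weakly null unit vectors $q_i$ with $L_Uq_i-\lambda q_i\to0$. Then
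\[\lambda=\lim\,(T_UV_UT_Uq_i,T_Uq_i)=\lambda\lim\,(V_UT_Uq_i,q_i)\le\lambda^{3/2}\|V_U\|.\]
We may thus take $c(U):=(1+\|V_U\|)^{-2}$.
\end{proof}

For $\delta>0$ let $\cU_\delta$ be the set of those $U$ for which $\delta<c(U)$ and $\delta$ is not in the spectrum of $L_U$. These sets form an open cover of $\cU$. For a general $U$ the eigenvalues of $L_U$ may accumulate at $0$. Nevertheless there is a consistent way of assigning a number to the eigenvalues in $(0,\delta)$. Eigenvalues are always counted with multiplicity.

\begin{Lemma}\label{lem:index}
There are locally constant functions $\nu_\delta:\cU_\delta\to\Z$ such that $\nu_\delta(\id)=0$ for small $\delta$, and such that for $\delta<\delta'$ and $U\in\cU_\delta\cap\cU_{\delta'}$,
\begin{equation}\label{eq:cocycle}
\nu_{\delta'}(U)-\nu_\delta(U)=\#\{\text{eigenvalues of $L_U$ in }(\delta,\delta')\}.
\end{equation}
\end{Lemma}

\begin{proof}
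The right-hand side of \eqref{eq:cocycle} is finite by Lemma \ref{lem:gap}. It is locally constant on $\cU_\delta\cap\cU_{\delta'}$, being the rank of a norm continuous projection, and it is additive in the interval. These numbers are therefore the transition functions of a principal $\Z$-bundle over $\cU$. Since $\cU$ is contractible, the bundle has a section, and this gives functions $\nu_\delta$ satisfying \eqref{eq:cocycle}. By Proposition \ref{prop:closed}, $L_{\id}$ has no spectrum in some interval $(0,\delta_0]$. So $\nu_\delta(\id)$ is independent of $\delta$ for small $\delta$, and we subtract this value from every $\nu_\delta$.
\end{proof}

For smooth pairs the index is an actual count of eigenvalues. This is the step that replaces a priori estimates.

\begin{Lemma}\label{lem:count}
Let $\A$ be a smooth pair and let $U=U_{P_\A}$.
\begin{enumerate}
\item[(a)] If $T_Uq=0$, then $Uq^\sharp$ is holomorphic on $SM$.
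\item[(b)] If $U\in\cU_\delta$, then $L_U$ has exactly $\nu_\delta(U)$ eigenvalues in $(0,\delta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $R$ be given by Theorem \ref{thm:known}(c). Each loop $R(x,\cdot)$ extends to a holomorphic map $\mu\mapsto R(x,\mu)$ from the unit disc to $GL(n,\C)$. Identifying $M$ with the closed unit disc, the maps $R(tx,te^{i\theta})$ join $R$ to a constant. As $GL(n,\C)$ is connected, there is a uniformly continuous path $R_t$, $0\le t\le1$, from $\id$ to $R$ with all $R_t^{\pm1}$ holomorphic. Set
\[w_t:=(R_t|_{\partial_+SM})^\sharp,\qquad U_t:=R_tw_t^{-1}.\]
This is a path in $\cU$ with $U_0=\id$. We have $U_1=U$, since both solve the same equation along geodesics with the same initial value.

Multiplication by $w_t$ is an automorphism of $\cI$. Since $R_t^{\pm1}$ are holomorphic, we have $(1-\Pi)R_t^{\pm1}\Pi=0$, and hence
\[T_{U_t}q=(1-\Pi)R_t\,T(w_t^{-1}q),\qquad T(w_t^{-1}q)=(1-\Pi)R_t^{-1}\,T_{U_t}q .\]
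In particular $\ker T_{U_t}=w_t\ker T$. If $T_Uq=0$, then $Uq^\sharp=R\,(w_1^{-1}q)^\sharp$ is holomorphic by Proposition \ref{prop:closed}. This proves (a).

Since $T$ has closed range, the second identity also gives
\[\|T_{U_t}q\|\ge\epsilon\,\dist(q,\ker T_{U_t})\]
with $\epsilon>0$ independent of $t$. Choose $\delta_0>0$ smaller than $\epsilon^2$, $\delta$ and $\min_tc(U_t)$. Then no $L_{U_t}$ has spectrum in $(0,\delta_0]$. The whole path thus lies in $\cU_{\delta_0}$, and $\nu_{\delta_0}(U)=\nu_{\delta_0}(\id)=0$. Now (b) follows from \eqref{eq:cocycle}.
\end{proof}

The number $\epsilon$ in this proof depends on $\A$ in a way that we do not control, but it does not appear in the conclusion. This allows us to extend part (a) to rough transports. For $U\in\cU_\delta$ we let $E_U$ be the spectral projection of $L_U$ for the interval $[0,\delta)$. By the Riesz integral formula, $E_U$ is locally Lipschitz in $U\in\cU_\delta$.

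\begin{Theorem}\label{thm:holo}
Let $P\in\cT$ and $q\in\cI$. If $U_Pq$ is holomorphic on $N$, then $U_Pq^\sharp$ is holomorphic on $SM$.
\end{Theorem}

\begin{proof}
Write $U=U_P$, and let $U_k\to U$ be the elements of $\cU$ given by an approximating sequence of smooth pairs. Choose $\delta$ with $U\in\cU_\delta$ and put $d:=\nu_\delta(U)$. For large $k$ we have $U_k\in\cU_\delta$ and $\nu_\delta(U_k)=d$. By Lemma \ref{lem:count}(b), $\ker T_{U_k}$ has codimension $d$ in the range of $E_{U_k}$.

Let $F$ be a subspace of $\ker T_U$ of dimension $d+1$. For each large $k$ there is then a unit vector $q_k\in F$ with $E_{U_k}q_k\in\ker T_{U_k}$. Along a subsequence, $q_k$ converges to a unit vector $q_\infty\in F$, and $E_{U_k}q_k\to E_Uq_\infty=q_\infty$. By Lemma \ref{lem:count}(a) the functions $U_k(E_{U_k}q_k)^\sharp$ are holomorphic. They converge to $Uq_\infty^\sharp$ in $L^2(SM,\C^n)$, so $Uq_\infty^\sharp$ is holomorphic.

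This shows that the holomorphic elements of
\[\mathcal M:=\{Uq^\sharp:\ q\in\ker T_U\}\]
have codimension at most $d$. Since $\mathcal M$ is stable under multiplication by $\cO$, Lemma \ref{lem:saturate} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Let $\A_k$ and $\B_k$ be smooth pairs whose transports converge to $P$ and $Q$. On the vector space $\C^{n\times n}$ consider the smooth pairs $Z\mapsto\A_kZ-Z\B_k$. Their transports converge uniformly to
\[\widehat P(y,x)Z:=P(y,x)\,Z\,Q(y,x)^{-1},\]
so $\widehat P$ is a rough transport of rank $n^2$. For the constant function $q=\id$ we have
\[U_{\widehat P}\,q^\sharp=U_PU_Q^{-1}=:W .\]
By hypothesis $W=\id$ on $N$, so $W$ is holomorphic by Theorem \ref{thm:holo}. The complex conjugates of $P$ and $Q$ are rough transports as well, so $\overline W$ is also holomorphic. Since $W$ is continuous, it follows that $W(x,v)=u(x)$ for a continuous $u$ with $u|_{\partial M}=\id$. By construction, $u$ takes values in any group that contains the values of $P$ and $Q$.

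If $(x,v)$ and $(y,v')$ are the initial and final velocities of a geodesic, then $U_P(y,v')=P(y,x)U_P(x,v)$. Indeed, this holds for smooth pairs and passes to the limit. The same is true for $Q$. Hence $u(y)=P(y,x)u(x)Q(y,x)^{-1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Fix an interior point $x_0$, and let $D$ be the closed geodesic ball around $x_0$ with small radius $\rho$. It is strictly convex, so a geodesic of $M$ meets it in at most one segment, of length at most $2\rho$.

We first check that the transport $P^\rho$ of $1_D\A$ lies in $\cT$. If $\A_k$ are smooth pairs with $P_{\A_k}\to P_\A$ uniformly, then the transports of $1_D\A_k$ converge uniformly to $P^\rho$. For fixed $k$, the transport of $1_D\A_k$ is a uniform limit of transports of $\chi\A_k$ with smooth cut-offs $\chi$. This is because geodesics spend time $O(\sqrt\eta)$ within distance $\eta$ of $\partial D$.

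Let $U=U_{P^\rho}$, so that $\|U-\id\|_\infty\le C\rho$, with constants independent of $\rho$ here and below. Fix $\delta$ with $\nu_\delta(\id)=0$. For small $\rho$, the function $\nu_\delta$ is defined and equal to zero near $U$. Let $U_k\to U$ come from smooth pairs. By Lemma \ref{lem:count}(b), the range of $E_{U_k}$ equals $\ker T_{U_k}$ for large $k$.

Let $e\in\C^n$ be a unit vector, viewed as a constant element of $\ker T$, and put $q:=E_Ue$. By Lemma \ref{lem:count}(a),
\[u:=Uq^\sharp=\lim U_k(E_{U_k}e)^\sharp\]
is holomorphic. Moreover $\|q-e\|=\|(E_U-E_{\id})e\|\le C\rho$. Since geodesics spend time at most $2\rho$ in $D$, Santal\'o's formula gives
\[\|u-e\|_{L^2(SD)}\le C\rho^{3/2}.\]
In the interior of $SD$ we have $\A u=-Xu$ in the sense of distributions, so $(\A u)_j=0$ there for $j\le-2$. Consequently $\|\A_je\|_{L^2(SD)}\le C\rho^{3/2}$ for $j\le-2$, where $\A_j$ is the $j$-th Fourier mode of $\A$. But $\A_j$ is continuous and the volume of $SD$ is comparable to $\rho^2$. Letting $\rho\to0$ we find that $\A_j$ vanishes over $x_0$ for $j\le-2$. The same argument applied to $\overline\A$ deals with $j\ge2$. So $\A$ only has the modes $-1,0,1$, which means that it is a pair.
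\end{proof}

\begin{Remark}
The proof of Theorem \ref{thm:rough} gives no quantitative stability estimate. Continuity of the transport is used in an essential way, so discontinuous fields whose transport jumps are not covered.
\end{Remark}

\section{The Yang--Mills field}

To apply Theorem \ref{thm:rough} we need a Wong--Zakai approximation that is uniform over all geodesics. Related approximations appear in \cite{CCHS22,CDGRT26}; we give a direct proof of the form that we need.

\begin{Proposition}\label{prop:WZ}
The process $H$ has a modification that lies in $\cT$ almost surely.
\end{Proposition}

\begin{proof}
In this proof $\|\cdot\|_p$, $2\le p<\infty$, is the $L^p$ norm on the probability space. Constants may depend on $p$, but not on $k$ or on the geodesic.

\smallskip
\emph{Step 1: smooth connections.} For $k\ge1$ cut $M$ into the sectors
\[\Sigma_j:=\{(j-1)\pi/k<\beta\le j\pi/k\},\qquad 1\le j\le k,\]
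each of area $O(1/k)$. Let $\phi\ge0$ be smooth, supported in $(0,\pi)$ and of integral one, and put $\phi_j(\beta):=k\,\phi(k\beta-(j-1)\pi)$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define
\[b_j(t):=\xi\big(1_{\Sigma_j}\,\chi(k(t-r))\big),\qquad A_k:=\sum_jb_j(r)\,\phi_j(\beta)\,d\beta .\]
The Gaussian process $b_j$ vanishes for $t\le1/k$, and its $i$-th derivative has variance $O(k^{2i-1})$. By the Sobolev embedding it has a smooth version. Thus $A_k$ is a smooth $\g$-valued 1-form, and there is an $m$, independent of $p$, such that
\[\big\|\,\|A_k\|_{C^1}\big\|_p\le Ck^m .\]
The transport $P_k$ of $A_k$ is unitary. Hence, by Duhamel's formula, its Lipschitz constant on $M\times M$ is at most $C\|A_k\|_{C^1}$.

\smallskip
\emph{Step 2: a fixed geodesic.} We show that
\begin{equation}\label{eq:WZ}
\|P_k(y,x)-H(y,x)\|_p\le C\epsilon,\qquad\epsilon:=k^{-1/2}.
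\end{equation}
On radial geodesics both transports equal $\id$. Suppose that $\beta$ increases along the geodesic $\gamma$ from $x$ to $y$; the other case is symmetric. The sectors cut $\gamma$ into consecutive arcs $\gamma_j$. Let $s_j$ and $t_j$ be the transports along $\gamma_j$ for the Yang--Mills field and for $A_k$. They depend only on the noise in $\Sigma_j$, so the pairs $(s_j,t_j)$ are independent.

The increments of the two driving paths along $\gamma_j$ are $\xi(1_{\Delta_j})$ and $\int_{\gamma_j}A_k=\xi(\psi_j)$. Here $\Delta_j$ is the triangle with vertex $o$ and opposite side $\gamma_j$, and $\psi_j$ is a deterministic function with $0\le\psi_j\le1_{\Sigma_j}$. Let $l_j$ be the length of $\gamma_j$, except that $l_j:=1$ for the first and last arcs. If $\gamma_j$ crosses the whole sector, then $\psi_j$ and $1_{\Delta_j}$ agree outside the part of $\Sigma_j$ where $\min_{\gamma_j}r-2/k\le r\le\max_{\gamma_j}r$. So in all cases
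\[\|\psi_j-1_{\Delta_j}\|_{L^2(M)}\le C\sigma_j,\qquad\sigma_j^2:=\frac{l_j+1/k}{k}.\]
Note that $\sigma_j\ge\epsilon^2$ and $\sum\sigma_j^2\le C\epsilon^2$.

Expanding in iterated integrals, we have in every $L^p$
\[s_j=\id-\xi(1_{\Delta_j})+s_j^{(2)}+O(\epsilon^3),\qquad t_j=\id-\xi(\psi_j)+t_j^{(2)}+O(\epsilon^3),\]
where the second iterated integrals $s_j^{(2)}$ and $t_j^{(2)}$ are $O(\epsilon^2)$. For $s_j$ this is the stochastic Taylor formula over a time $O(\epsilon^2)$. For $t_j$ it holds because the transport is unitary and the driving path has total variation $O(\epsilon)$ in every $L^p$.

Let $(e_a)$ be an orthonormal basis of $\g$. The components of $\xi$ in this basis are independent and identically distributed, and therefore
\[\E s_j^{(2)}=\tfrac12\|1_{\Delta_j}\|_{L^2(M)}^2\sum_ae_a^2,\qquad\E t_j^{(2)}=\tfrac12\|\psi_j\|_{L^2(M)}^2\sum_ae_a^2 .\]
It follows that $\|t_j-s_j\|_p\le C\sigma_j$ and $|\E(t_j-s_j)|\le C\epsilon\sigma_j$. Since $\|s_j^{-1}-\id\|_2\le C\epsilon$, the variables $d_j:=s_j^{-1}(t_j-s_j)$ satisfy
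\[\|d_j\|_p\le C\sigma_j,\qquad|\E d_j|\le C\epsilon\sigma_j .\]
Numbering the arcs from $1$, we have the telescoping identity
\[H(y,x)^{-1}P_k(y,x)-\id=\sum_j(s_{j-1}\cdots s_1)^{-1}\,d_j\,(t_{j-1}\cdots t_1).\]
The outer factors are unitary and independent of $d_j$. The means $\E d_j$ contribute at most $C\epsilon\sum\sigma_j\le C\epsilon$. The centred parts give martingale differences, and by Burkholder's inequality they contribute at most $C(\sum\sigma_j^2)^{1/2}\le C\epsilon$. This proves \eqref{eq:WZ}.

\smallskip
\emph{Step 3: all geodesics.} Choose a net in $M\times M$ with mesh $k^{-m-1}$ and $O(k^{4m+4})$ points. Using \eqref{eq:WZ} on the net and the Lipschitz bound of Step 1 elsewhere, we get
\[\Big\|\sup_{M\times M}|P_{2k}-P_k|\Big\|_p\le C\big(k^{(4m+4)/p-1/2}+k^{-1}\big).\]
For $p>8m+8$ the right-hand side is summable along $k=2^i$. Hence $P_{2^i}$ converges uniformly almost surely. The limit is $G$-valued, so it lies in $\cT$, and by \eqref{eq:WZ} it is a modification of $H$.
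\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:YM}]
Let $\cT_o$ be the set of $G$-valued $P\in\cT$ with $P(x,o)=\id$ for all $x\in M$. It is a closed subset of the Polish space $C(M\times M,G)$. We work with the modification of $H$ given by Proposition \ref{prop:WZ}, which lies in $\cT_o$ almost surely.

If $P,Q\in\cT_o$ agree on $\partial M\times\partial M$, then the gauge in Theorem \ref{thm:rough} satisfies $u(x)=u(o)=\id$ for all $x$, so $P=Q$. The restriction map $\cT_o\to C(\partial M\times\partial M,G)$ is therefore a continuous injection. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Ke95}, its image is a Borel set and its inverse is a Borel map. So the whole process $H$ is measurable for the completed $\sigma$-algebra $\mathcal F$ generated by the $H(y,x)$ with $x,y\in\partial M$.

It remains to recover the noise. Along the geodesic $\gamma$ from $x$ to $y$ we have $h_t=H(\gamma(t),x)$ and $B_1=-\int_0^1(\circ\,dh)\,h^{-1}$. This integral is a limit in probability of Riemann sums, so $\xi(1_{\Delta(x,y)})$ is $\mathcal F$-measurable for all $x,y\in M$. Any set $\{r\le r_0,\ \beta_1\le\beta\le\beta_2\}$ contained in $M$ is approximated in area by unions of thin adjacent triangles $\Delta(x,y)$. The indicators of such sets span a dense subspace of $L^2(M)$. Hence $\xi(f)$ is $\mathcal F$-measurable for every $f\in L^2(M)$. The opposite inclusion holds because $H$ was constructed from $\xi$.
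\end{proof}

\end{document}
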